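\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Sn}[1]{\mathbf{S}^{#1}}
\newcommand{\RP}[1]{\R\mathbf{P}^{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norme}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Aut}{Aut}
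\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{fact}[definition]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\title[Contracting automorphisms of parabolic geometries]{A Ferrand--Obata theorem for contracting automorphisms of parabolic geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a closed manifold with a smooth Cartan geometry modelled on a flag manifold $\X$ of a simple Lie group of arbitrary real rank. We prove that either the differentials of its automorphisms have norms bounded away from zero, or the geometry is flat and the manifold is a quotient of the universal cover of $\X$. In particular, a single attractive fixed point of a single automorphism determines the geometry globally. This applies to conformal structures of any signature, to projective structures and to path structures. Known examples show that flatness and completeness both fail if one direction is left uncontracted. The proof shows that the closedness of the manifold forces the contracted regions to be flat Bruhat cells with compact closures, and that the contraction propagates through the walls of these cells.
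\end{abstract}

\maketitle

\section{Introduction}

Any sequence of conformal maps of the round sphere going to infinity has a subsequence which converges to a constant outside of one point. According to Ferrand \cite{Fer} and Obata \cite{Oba}, the sphere is the only closed Riemannian manifold with a non-compact conformal group. This was extended by Schoen \cite{Sch} to strictly pseudoconvex CR structures, and by Frances \cite{Fra07} to the regular parabolic geometries of real rank one. These theorems combine two phenomena: non-compactness produces a contraction, and a contraction determines the manifold.

In higher rank, non-compactness determines neither the topology nor the local geometry. Frances constructed closed Lorentzian manifolds of infinitely many topological types with essential conformal flows \cite{Fra05}, and closed essential pseudo-Riemannian manifolds which are not conformally flat \cite{Fra15}. For three-dimensional \emph{path structures}, that is pairs of line fields whose sum is a contact distribution, Mion-Mouton \cite{MM} obtained a large family of essential flows by compactifying geodesic flows of hyperbolic surfaces.

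The flows of \cite{MM} attract a dense open set to a union of \emph{circles}, whereas a generic sequence of $\mathrm{PGL}_3(\R)$ attracts a dense open subset of the flag space to a \emph{point}. One may ask whether this last behaviour can occur on any other closed manifold than the obvious ones, in other words whether the second phenomenon above survives in higher rank. We prove in this paper that it does, for the flag manifolds of all simple Lie groups.

\subsection{Contracting automorphisms}
Let $\g$ be a non-compact real simple Lie algebra and $G$ be an open subgroup of $\Aut(\g)$. A \emph{flag manifold} is a connected homogeneous space $\X=G/P$, where $P$ is the normalizer of a proper parabolic subalgebra $\p$. We denote by $\tilde{\X}$ its universal cover. A \emph{parabolic geometry} is here any smooth Cartan geometry modelled on $\X$ (see \cite{CS}). We assume neither regularity nor normality.

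\begin{theoremintro}\label{thmA}
Let $M$ be a closed connected manifold, endowed with a parabolic geometry modelled on $\X$ and with an auxiliary Riemannian metric. Assume that a sequence $(f_n)$ of automorphisms satisfies one of the following conditions:
\begin{enumerate}[label=(\alph*)]
\item $\norme{\mathrm{D}_{x_n}f_n}\to0$ for some sequence of points $x_n\in M$;
\item $(f_n)$ converges uniformly to a constant on a non-empty open subset of $M$.
\end{enumerate}
Then the geometry is flat, and $M$ is isomorphic to a quotient $\Gamma\backslash\tilde{\X}$. In particular, $\pi_1(M)$ is finite or virtually cyclic.
\end{theoremintro}

Nothing is assumed on the group generated by the $f_n$, on the recurrence of the points $x_n$, or on the relative speeds at which the different directions are contracted. Theorem \ref{thmA} can also be read as an a priori estimate for all the other closed parabolic geometries.

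\begin{corollaryintro}\label{corB}
Let $M$ be a closed connected parabolic geometry which is not a quotient of $\tilde{\X}$. Then there exists $c>0$ such that $\norme{\mathrm{D}_xf}\geq c$ for every automorphism $f$ and every $x\in M$. In particular, an automorphism has no periodic point whose eigenvalues all have modulus $<1$, and no ergodic invariant probability measure whose Lyapunov exponents are all negative.
\end{corollaryintro}

\subsubsection{Conformal, projective and path structures}
For three classical geometries, the result reads as follows.

\begin{corollaryintro}\label{corC}
Let $M$ be a closed connected manifold endowed with one of the structures below, and having a sequence of automorphisms which satisfies (a) or (b).
\begin{enumerate}
\item For a conformal structure of signature $(p,q)$, with $1\leq p\leq q$ and $p+q\geq3$, $M$ is conformally a quotient of the Einstein cylinder $\R\times\Sn{q}$ if $p=1$, and a quotient of $\Sn{p}\times\Sn{q}$ by a group of order at most two if $p\geq2$.
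\item For a projective class of torsion-free connections in dimension $d\geq2$, $M$ is projectively equivalent to $\Sn{d}$ or to $\RP{d}$.
\item For a three-dimensional path structure, $M$ is flat and is a finite quotient of the universal cover $\Sn{3}$ of the flag space.
\end{enumerate}
\end{corollaryintro}

\subsubsection{About the hypotheses}
Both conclusions of Theorem \ref{thmA} fail if a single direction is not contracted. The flows of \cite[Theorem A]{MM} contract the two directions transverse to their attractive circles. These manifolds are flat, but their fundamental groups surject onto free groups of arbitrary rank. The third claim of Corollary \ref{corC} shows that attractive points cannot occur on any such manifold.

For flatness, consider the metric
\[
2dx_1dx_2+2dx_3dx_4+x_3^2dx_1^2
\]
on $\R^4$ used in \cite{Fra15}. It is not conformally flat, and the maps $g=\Diag(2^{-1},2^{-3},2^{-1},2^{-3})$ and $\varphi^t=\Diag(1,e^{-2t},e^{-t},e^{-t})$ are homotheties. On the closed manifold $\langle g\rangle\backslash(\R^4\setminus\{0\})$, the flow $(\varphi^t)$ fixes two circles and contracts all the transverse directions.

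The map $g$ shows moreover that an attractive fixed point does \emph{not} force flatness locally, even on its own basin. The flatness in Theorem \ref{thmA} is thus a global phenomenon. In the terminology of \cite{MM}, the theorem implies that the pair formed by this conformal structure of $\R^4$ and by $g$ has no geometrico-dynamical compactification.

We do not address here the classification of the closed geometries whose automorphism group is non-compact but satisfies the estimate of Corollary \ref{corB}.

\subsection{Relations with earlier work}
For conformal structures, Frances \cite{Fra12} proved that an open set as in (b) is locally conformally Ricci-flat, and that it is conformally flat in Riemannian and Lorentzian signatures. The flatness of an open set near a higher-order fixed point of a flow was proved for many geometries in \cite{NO,CM,MN}. Erickson \cite{Eri} showed that, on open manifolds, such local conclusions need not extend to the whole geometry.

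Global conclusions in higher rank were mostly obtained for large groups. Bader, Frances and Melnick \cite[Theorem 1.5]{BFM} reach the conclusion of Theorem \ref{thmA} for regular geometries with a connected automorphism group of maximal rank. Pecastaing \cite{Pec} reaches it for projective and non-Lorentzian conformal actions of cocompact lattices of maximal rank. His work is the closest to ours: he uses uniformly contracting sequences to produce an affine chart around \emph{every} point of a flat manifold, and the relative compactness of these charts in the universal cover is one of his main steps.

We borrow from \cite{Fra07,Fra12} the comparison of a sequence of automorphisms with a sequence of $G$ through the development of curves. The foliations associated to the different speeds of contraction go back to Zeghib \cite{Zeg} and to \cite{Fra12}. Our limit pairs are a framed version of the dynamic sets used in \cite[\S2]{MM}.

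\subsection{Strategy of the proof}
Section \ref{sec:flag} describes the dynamics of a sequence of $G$ on $\X$, and section \ref{sec:limits} transfers it to $M$.

Section \ref{sec:leaves} contains the main step. A contracted region of $M$ is a curved copy of an open orbit of $\X$, with a tower of foliations given by the speeds of contraction. Using that $M$ is closed, we prove by induction that the leaves of these foliations have finite diameter. Along the directions contracted at least half as fast as the fastest one, the curvature is then both polynomial and bounded, hence constant. A property of simple Lie algebras shows that it vanishes.

In section \ref{sec:proof} we apply this result to $(f_n)$ to obtain a flat Bruhat cell in $M$, and to $(f_n^{-1})$ to find another contracted cell behind each of its walls. This proves Theorem \ref{thmA} and its corollaries.

\subsection*{Notations and conventions}
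We fix a non-principal ultrafilter on $\mathbb{N}$. Limits, bounds and the words ``for large $n$'' always refer to it for sequences indexed by $n$, so that every bounded sequence converges. Paths are Lipschitz. A sequence of paths \emph{converges} if it does so uniformly, with bounded Lipschitz constants, for some parametrizations.

We write $gv$ for the action of $g\in G$ on $v\in\g$. The base-point of $\X$ is denoted by $o$, and the Lie algebra of the stabilizer of $z\in\X$ by $\p_z$. We refer to \cite{Kna} for the structure theory of $G$.

\section{Dynamics in flag manifolds}\label{sec:flag}

We fix a Cartan decomposition $G=KA^+K$ and the restricted root space decomposition $\g=\g_0\oplus\bigoplus_\gamma\g_\gamma$ with respect to $\fa$. We denote by $N^\pm=\exp\n^\pm$ the subgroups given by the positive and negative roots, and we assume that $\p\supset\g_0\oplus\n^+$. The sum $\n\subset\n^-$ of the root spaces which are not in $\p$ is a subalgebra, and $v\in\n\mapsto\exp(v)o$ is a chart onto the dense open set $N^-o$. We endow $\g$ with a Euclidean norm making the decomposition orthogonal, and $\X$ with a $K$-invariant Riemannian metric.

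\subsection{Speeds of contraction}
For a sequence $(a_n)$ of $A^+$ and $\lambda\in\fa^*$, we denote $\lambda_n=\lambda(\log a_n)$. We call $(a_n)$ \emph{reduced} if, for each simple root $\alpha$, either $\alpha_n=0$ for all $n$ or $\alpha_n\to+\infty$. Any sequence of $A^+$ is the product of a reduced sequence and of a bounded one.

Let $(a_n)$ be reduced. We have $\g=\fu\oplus\fl\oplus\fu'$, where $\fl$ is the centralizer of the $a_n$, and where $\fu$ (respectively $\fu'$) is the sum of the $\g_\gamma$ with $\gamma_n\to-\infty$ (resp. $+\infty$). We denote by $U$, $L$, $U'$ the corresponding connected subgroups, and we put $\q=\fl\oplus\fu$ and
\[
Q=\{g\in G\mid a_nga_n^{-1}\text{ is bounded}\},\qquad
\g_{\leq\lambda}=\{v\in\g\mid\abs{a_nv}=O(e^{\lambda_n})\}.
\]
The group $Q$ has identity component $Q^0=UL\supset AN^-$, so that $G=KQ$. Each $\g_{\leq\lambda}$ is a $Q$-invariant sum of weight spaces of $\fa$. These subspaces are totally ordered by inclusion, and $[\g_{\leq\lambda},\g_{\leq\mu}]\subset\g_{\leq\lambda+\mu}$.

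\begin{lemma}\label{lem:group}
Let $h_n\to h$ in $G$.
\begin{enumerate}
\item If $a_nh_na_n^{-1}$ is bounded, then $h\in Q$.
\item If $a_nh_na_n^{-1}=1+O(e^{\lambda_n})$ with $\lambda_n\to-\infty$, then $h\in\exp\g_{\leq\lambda}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugation by $a_n$ multiplies the block $\g_\beta\to\g_\gamma$ of an endomorphism of $\g$ by $e^{\gamma_n-\beta_n}$.

1. The blocks of $h$ for which $\gamma_n-\beta_n\to+\infty$ vanish, which means that $h\in Q$.

2. In the same way, $h-1$ belongs to the nilpotent algebra of the endomorphisms $T$ such that $a_nTa_n^{-1}=O(e^{\lambda_n})$. So does $\log h$, which is a derivation since $h$ is a unipotent automorphism. Hence $\log h=\ad v$ with $v\in\g_{\leq\lambda}$.
\end{proof}

Assume that $\fu\neq0$, and let $\theta$ be the lowest root. The non-zero subspaces $\g_{\leq\lambda}$ contained in $\fu$ form a filtration by ideals of $\q$,
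\begin{equation}\label{eq:filtration}
\fu=\fu_1\supsetneq\dots\supsetneq\fu_m=\g_{\leq\theta},
\end{equation}
where $\fu_i=\g_{\leq\lambda^i}$ for a root $\lambda^i$ of $\fu$. We put $\fu_{m+1}=0$ and $U_i=\exp\fu_i$. Since $\lambda^i_n\to-\infty$, we have $\g_{\leq2\lambda^i}\subset\fu_{i+1}$. Two terms of \eqref{eq:filtration} will play a special role:
\begin{equation}\label{eq:zb}
\z=\g_{\leq\theta}\qquad\text{and}\qquad\fb=\g_{\leq\theta/2}.
\end{equation}
Note that $[\fu,\z]=0$. The following lemma is the place where the simplicity of $\g$ is needed.

\begin{lemma}\label{lem:bracket}
If $\fu\neq0$, then $[\fb,\g]\supset\q$.
\end{lemma}
\begin{proof}
Let $\fh\supset\fa$ be a Cartan subalgebra of $\g_{\mathbb C}$. Either $\g_{\mathbb C}$ is simple, or it has two simple factors exchanged by the complex conjugation. Each simple factor thus has a root $\vartheta$ whose restriction to $\fa$ is $\theta$, and $\vartheta$ is a root of $\fb_{\mathbb C}$.

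Let $\mu\neq\vartheta$ be a root with $(\mu,\vartheta)>0$. Then $\vartheta-\mu$ is a root and $\mu_n+(\vartheta-\mu)_n=\theta_n$, so that one of $\mu$ and $\vartheta-\mu$ is a root of $\fb_{\mathbb C}$. The span of the roots of $\fb_{\mathbb C}$ therefore contains the span $V$ of the roots which are not orthogonal to $\vartheta$. The reflection in a root $\gamma$ preserves $V$, because either $\gamma\in V$ or this reflection fixes $\vartheta$. By irreducibility, $V$ contains all the roots of the factor.

Hence the roots of $\fb_{\mathbb C}$ span $\fh^*$, and $[\fb_{\mathbb C},\g_{\mathbb C}]$, which contains their coroots, contains $\fh$. Being $\q_{\mathbb C}$-invariant, it contains $\fh+[\q_{\mathbb C},\fh]=\q_{\mathbb C}$.
\end{proof}

\subsection{Attractive manifolds}
We call $F=Lo=(K\cap L)o$ the \emph{attractive manifold} of $(a_n)$, and $\mathcal{O}=UF=Q^0o$ its \emph{basin}.

\begin{lemma}\label{lem:basin}
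\begin{enumerate}
\item $\mathcal{O}$ is open, dense and $Q$-invariant, and $\g=\q+\p_z$ for $z\in\mathcal{O}$.
\item On compact subsets of $\mathcal{O}$, $(a_n)$ converges in the $\mathcal{C}^1$-topology to a retraction $\rho\colon\mathcal{O}\to F$. Its fibers are the $U$-orbits, and are of the form $k\exp(\fu\cap\n)o$ with $k\in K\cap L$.
\item $F$ is the set of fixed points of $U'$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The orbit $\mathcal{O}$ contains $N^-o$. It is thus the only open orbit of $Q^0$, and is preserved by $Q$.

2. The map $(u,y)\in U\times F\mapsto uy\in\mathcal{O}$ is a surjective submersion, and $a_nuy=(a_nua_n^{-1})y$, which gives the convergence. Moreover $\fu$ is the semi-direct sum of the ideal $\fu\cap\n$ and of $\fu\cap\p$, so that $Uo=\exp(\fu\cap\n)o$.

3. The group $U'\subset P$ is normalized by $L$, hence fixes $F$ pointwise, and $N^+\subset LU'$ preserves $F$. The fixed set of $U'$ is a union of orbits $N^+wo$, with $w$ in the Weyl group. Let $H\in\fa$ be a dominant vector such that the roots of $\p$ are those with $\gamma(H)\geq0$. If $U'$ fixes $wo$, the roots of $\fu'$ are non-negative on $wH$. The Weyl group of $\fl$ permutes these roots, so one of its elements sends $wH$ to a dominant vector, which must be $H$. Thus $wo\in F$.
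\end{proof}

Exchanging the positive and negative roots, everything applies to $(a_n^{-1})$, with $U'$ in place of $U$. Its attractive manifold $F'$ is the set of fixed points of $U$.

\subsection{Coming back from infinity}
The next lemma joins any point of a unipotent orbit to a compact part of this orbit by a path which is short in $\X$.

\begin{lemma}\label{lem:retraction}
Let $\fv\subset\n^-$ be a subalgebra with linear coordinates $w_1,\dots,w_d$, let $z\in\X$, and let $r>0$. There exist $R$ and $C$ such that any $v\in\fv$ is joined to the ball of radius $R$ of $\fv$ by a piecewise smooth path $c$ with the following properties:
\begin{enumerate}
\item the path $\exp(c)z$ has length at most $r$ in $\X$;
\item each $w_j$ has total variation at most $C(1+\abs{w_j(v)})$ along $c$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the Pl\"ucker embedding $y\mapsto\p_y$ of $\X$, the map $\psi(v)=\exp(v)z$ is given by polynomials without common real zero. We compactify $\fv$ into $\RP{d}$, with $w_j=x_j/x_0$. Consider the ideal sheaf generated by the homogenized components of $\psi$, the ideals $(x_0,x_j)$, and the ideal $(x_0)$. Their zeros lie at infinity.

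We apply Hironaka's principalization theorem in the real-analytic category (\cite{Hir}, \cite[Theorem 1.10]{BM}) to their product. It gives a compact analytic manifold $Y$ and an analytic map $Y\to\RP{d}$, which is an isomorphism over $\fv$, such that the pullback of the product is locally generated by a monomial in suitable coordinates. The same then holds for each factor. Hence $\psi$ extends analytically to $Y$, and $Y$ is covered by finitely many compact coordinate cubes $\{\abs{t_i}\leq1\}$ in which:
\begin{itemize}
\item $\fv$ is defined by $t_1\cdots t_k\neq0$, for some $k\geq0$;
\item each $w_j$ is either analytic, or the quotient of a non-vanishing analytic function by a monomial in $t_1,\dots,t_k$.
\end{itemize}
Fix a small $\varepsilon>0$. Starting from $v$ in such a cube, we increase to $\varepsilon$, one after the other, those $\abs{t_i}$ with $i\leq k$ which are smaller than $\varepsilon$. This path ends in a compact subset of $\fv$ independent of $v$, and its image by $\psi$ has length $O(\varepsilon)$. The absolute values of the monomials do not decrease along it, which gives the second property.
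\end{proof}

\section{Limits of automorphisms}\label{sec:limits}

From now on, $M$ is a closed connected manifold with a Cartan geometry $(\hat M,\omega)$ modelled on $\X$.

\subsection{Frames and lifts of paths}
We use Ehresmann's description of Cartan geometries (see \cite[\S1.5]{CS}). The form $\omega$ extends to a principal connection on the $G$-bundle
\[
\pi\colon\E=\hat M\times_PG\to M,
\]
whose points will be called \emph{frames}. The map $\delta\colon[\hat x,g]\in\E\mapsto g^{-1}o\in\X$ satisfies $\delta(eg)=g^{-1}\delta(e)$, and its differential is an isomorphism on each horizontal space. Automorphisms act on $\E$, preserving the connection and $\delta$. We fix a $K$-invariant compact set $\Kc\subset\E$ projecting onto $M$, and a Riemannian metric on $\E$.

For $v\in\g$, let $\tilde v$ be the horizontal vector field sent by $\delta$ to the vector field of $\X$ defined by $v$, and let $\varphi_v^t$ be its local flow. It vanishes at $e$ if and only if $v\in\p_{\delta(e)}$. Evaluating the curvature form on these fields, we obtain a map
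\[
\kappa\colon\E\to\Lambda^2\g^*\otimes\g,\qquad\kappa(eg)=g^{-1}\kappa(e),\qquad\p_{\delta(e)}\subset\ker\kappa(e),
\]
where $\ker\kappa(e)=\{v\mid\kappa(e)(v,\cdot)=0\}$. The geometry is flat if $\kappa=0$. In this case the horizontal distribution is integrable, its leaves cover $M$, and the restriction of $\delta$ to a leaf is a developing map.

Let $c$ be a path of $\X$ starting at $\delta(e)$. We say that $c$ \emph{lifts from $e$} if it is the image by $\delta$ of a horizontal path starting at $e$. Unlike paths of $M$, paths of $\X$ need not lift. We will constantly use the following standard properties of ordinary differential equations.
\begin{enumerate}[label=(L\arabic*)]
\item Lifts are unique. For any compact set of frames there is $r>0$ such that the paths of length at most $r$ lift from these frames, with bounded length and inside a fixed compact set.
\item If a path defined on $[0,1]$ lifts over $[0,1[$ inside a compact set, then it lifts.
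\item If $c$ lifts from $e$, if $c_n\to c$, and if $e_n\to e$ with $\delta(e_n)=c_n(0)$, then $c_n$ lifts from $e_n$ for large $n$, and the lifts converge.
\end{enumerate}

Let $H\subset G$ be a connected Lie subgroup. A set $S\subset\E$ is \emph{$H$-saturated} if, for any $e\in S$ and any path $h(t)$ of $H$ starting at $1$, the path $h(t)\delta(e)$ lifts from $e$ inside $S$. By (L2) and (L3), the closure of a relatively compact $H$-saturated set is $H$-saturated.

\subsection{Limit pairs}
Let $(f_n)$ be a sequence of automorphisms and $(a_n)$ be a reduced sequence. The diffeomorphisms
\[
\Phi_n\colon e\in\E\mapsto f_n(e)a_n^{-1}\in\E
\]
cover the $f_n$, preserve the horizontal distribution, and satisfy
\begin{equation}\label{eq:Phi}
\delta\circ\Phi_n=a_n\delta,\quad(\Phi_n)_*\tilde v=\widetilde{a_nv},\quad\kappa\circ\Phi_n=a_n\kappa,\quad\Phi_n(eg)=\Phi_n(e)\,a_nga_n^{-1}.
\end{equation}
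In particular, $\Phi_n$ sends the lift of $c$ from $e$ to the lift of $a_nc$ from $\Phi_n(e)$.

\begin{definition}
A pair of frames $(e,e')$ is a \emph{limit pair} of $(\Phi_n)$ if there exists $e_n\to e$ such that $\Phi_n(e_n)\to e'$.
\end{definition}

Equivalently, the distance from $(e,e')$ to the graph of $\Phi_n$ tends to zero, so that limit pairs form a closed set. Let $(e,e')$ be a limit pair. Then:
\begin{itemize}
\item $(e',e)$ is a limit pair of $(\Phi_n^{-1})$, which is associated to $(f_n^{-1})$ and $(a_n^{-1})$;
\item $(eq,\,e'\lim a_nqa_n^{-1})$ is a limit pair for any $q\in Q$;
\item if $\delta(e)\in\mathcal{O}$, then $\delta(e')=\rho(\delta(e))$.
\end{itemize}

\begin{remark}\label{rem:move}
If $\delta(e)\in\mathcal{O}$, the $a_n$ are uniformly Lipschitz near $\delta(e)$. We can then move $e_n$ along any horizontal path whose length tends to zero, without changing the limit of $\Phi_n(e_n)$.
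\end{remark}

\begin{lemma}\label{lem:start}
If $(f_n)$ satisfies (a) or (b), there exist a reduced sequence $(a_n)$ with $F=\{o\}$, and a limit pair $(e,e')$ with $\delta(e')=o$.
\end{lemma}
\begin{proof}
In case (b), we take $x_n$ equal to a fixed point $x$ of the open set $V$ where $(f_n)$ converges. Choose frames in $\Kc$ over $x_n$ and $f_n(x_n)$, and write in $KA^+K$ the element of $G$ which compares the image of the first one with the second one. This gives $e_n\in\Kc$ over $x_n$ and $a_n\in A^+$ such that $f_n(e_n)a_n^{-1}\in\Kc$. We replace $(a_n)$ by a reduced sequence at bounded distance, and we put $e=\lim e_n$ and $e'=\lim\Phi_n(e_n)$.

Let $v\in\fl\oplus\fu'$, so that $v_n=a_n^{-1}v$ is bounded. In case (a),
\[
\pi_*\tilde v(\Phi_n(e_n))=\mathrm{D}_{x_n}f_n\big(\pi_*\tilde v_n(e_n)\big)\to0.
\]
In case (b), the curves $\pi(\varphi_{v_n}^t(e_n))$ stay in $V$ for $t$ in a fixed small interval. Their images $\pi(\varphi_v^t(\Phi_n(e_n)))$ converge to a constant, so that $\pi(\varphi^t_v(e'))$ is constant. In both cases $\tilde v(e')=0$. The point $\delta(e')$ is thus fixed by $U'$, hence belongs to $F$ by Lemma \ref{lem:basin}, and it is fixed by $L$, which is transitive on $F$.
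\end{proof}

\section{Flatness and compactness of stable leaves}\label{sec:leaves}

We will have to study $(\Phi_n^{-1})$ as well, whose attractive manifold need not be a point. In this section $(\Phi_n)$ is therefore associated to any reduced sequence with $\fu\neq0$.

\begin{definition}
A \emph{flat base} is a compact $L$-saturated set $\B\subset\delta^{-1}(F)$ on which $\kappa(\fl,\fl)=0$.
\end{definition}

If $F=\{o\}$ then $\fl\subset\p$, and any single frame over $o$ is a flat base.

\begin{proposition}\label{prop:main}
Let $(e,e')$ be a limit pair, with $e'$ in a flat base $\B$.
\begin{enumerate}
\item If $\delta(e)\in\mathcal{O}$, then $e$ belongs to a relatively compact $U$-saturated set $\Cc$ which is the image of a continuous section of $\delta$ over $U\delta(e)$. Moreover $\kappa=0$ on $\Cc$, and $(e_1,e')$ is a limit pair for any $e_1\in\Cc$.
\item In general, $e$ belongs to the closure of such a set.
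\end{enumerate}
\end{proposition}

We call $\Cc$ the \emph{stable leaf} of $e$. We assume that $\delta(e)\in\mathcal{O}$ until Paragraph \ref{ss:second}.

\subsection{The basin of a flat base}
Let $e_n\to e$ with $\Phi_n(e_n)\to e'$. By Remark \ref{rem:move}, we can take $e_n$ in the fiber of $e$, that is $e_n=el_n$ with $l_n\to1$.

Let $c$ be a path of $\mathcal{O}$ starting at $\delta(e)$. The paths $a_nl_n^{-1}c$ converge to the path $\rho\circ c$ of $F$, which lifts from $e'$ inside $\B$. They thus lift from $\Phi_n(el_n)$ for large $n$. Applying $\Phi_n^{-1}$ and the right translation by $l_n^{-1}$, we find that $c$ lifts from $e$. We denote by $\Hc$ the set of the endpoints of all these lifts. The argument also shows that
\begin{equation}\label{eq:limH}
\lim\Phi_n(e_1l_n)\in\B\quad\text{for any }e_1\in\Hc,
\end{equation}
and that this limit is $e'$ if $c$ is contained in $U\delta(e)$.

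If $e_1$ and $e_1h$ are in $\Hc$, then $a_nl_n^{-1}hl_na_n^{-1}$ is bounded by \eqref{eq:Phi} and \eqref{eq:limH}, so that $h\in Q$ by Lemma \ref{lem:group}. We put
\[
\Qc=\Hc Q\qquad\text{and}\qquad\Omega=\pi(\Hc).
\]
Each fiber of $\Qc\to\Omega$ is a single $Q$-orbit, and the paths of $\mathcal{O}$ lift from the points of $\Qc$ inside $\Qc$. Lifting horizontally the short geodesics of $M$, we see that $\Omega$ is open and that $\Hc$ contains a continuous local section of $\pi$ through each of its points.

For $\varepsilon>0$, the set $\Omega_\varepsilon$ of the centers of the open $\varepsilon$-balls contained in $\Omega$ is closed in $M$. Since $M$ is closed, $\Omega_\varepsilon$ is a \emph{compact} subset of $\Omega$. The same lifts of geodesics give the following.

\begin{fact}\label{fact:thick}
Let $S\subset\Qc$ be relatively compact in $\E$, with $\delta(S)$ relatively compact in $\mathcal{O}$. Then $\pi(S)\subset\Omega_\varepsilon$ for some $\varepsilon>0$.
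\end{fact}

\subsection{A tower of leaves of finite diameter}
We call \emph{$i$-path} a horizontal path of $\Qc$ whose image by $\delta$ is of the form $u(t)z$, with $u$ a piecewise smooth path of $U_i$. Equivalently, it is an integral curve of a time-dependent field $\tilde v(t)$, with $v(t)\in\fu_i$ piecewise smooth. Its projection in $\Omega$ is called an \emph{$i$-curve}. Since $Q$ normalizes $U_i$, every horizontal lift of an $i$-curve in $\Qc$ is an $i$-path, and $i$-curves can be concatenated. The \emph{$i$-leaf} of $x\in\Omega$ is the set of the points joined to $x$ by an $i$-curve. We endow it with the distance $d_i$ given by the infimum of the lengths of the $i$-curves.

\begin{lemma}\label{lem:closing}
\begin{enumerate}
\item The intersection of an $i$-leaf with a compact subset of $\Omega$ is bounded for $d_i$.
\item If an $i$-path joins $e_0$ to $e_0h$, then $h\in\exp\g_{\leq2\lambda^i}\subset U_{i+1}$.
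\end{enumerate}
\end{lemma}
\begin{proof}
Let $\lambda=\lambda^i$ and let $D\subset\Omega$ be compact. We cover $D$ by finitely many compact pieces of local sections of $\Hc$, and we translate their points by elements of a compact subset of $Q$. Using \eqref{eq:limH}, we obtain over each $x\in D$ a frame $e_0\in\Qc$ belonging to a limit pair $(e_0,e_0')$, where $e_0$ and $e_0'$ lie in a compact subset of $\delta^{-1}(o)$ depending only on $D$. There exists $\eta>0$ such that, for all frames $b$ near this compact subset, the maps
\[
w\in\n\mapsto\pi(\varphi_w^1(b))
\]
are uniformly bi-Lipschitz charts of $M$ on the ball $\{\abs{w}<2\eta\}$. We choose $b_n\to e_0$ with $\Phi_n(b_n)\to e_0'$.

1. Let $c$ be an $i$-path starting at $e_0$, directed by $v(t)\in\fu_i$, and ending over a point $y=\pi(\varphi_w^1(e_0))$ with $w\in\n$ and $\abs{w}<\eta$. Let $c_n$ be the integral curve of $\tilde v(t)$ starting at $b_n$. It converges to $c$, hence ends over $\pi(\varphi^1_{w_n}(b_n))$ with $w_n\to w$ in $\n$.

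The path $\Phi_n(c_n)$ is directed by $a_nv(t)$, so that its length is $O(e^{\lambda_n})$. It ends over $\pi(\varphi^1_{a_nw_n}(\Phi_n(b_n)))$, and $\abs{a_nw_n}\leq\abs{w_n}<2\eta$. Therefore
\begin{equation}\label{eq:wn}
\abs{a_nw_n}=O(e^{\lambda_n}),
\end{equation}
which implies that $w\in\fu_i$. The curve $t\mapsto\pi(\varphi_w^t(e_0))$ is thus an $i$-curve of bounded length from $x$ to $y$. We proved that two points of $D$ which are in the same $i$-leaf and are close enough in $M$ are at bounded $d_i$-distance. The claim follows by covering $D$ with finitely many small balls.

2. Since $Q$ normalizes $\exp\g_{\leq2\lambda}$, we can assume that $e_0$ is one of the previous frames. We now have $w=0$, and $c_n$ ends at $\varphi^1_{w_n}(b_n)h_n$ with $h_n\to h$. Applying $\Phi_n$ and using \eqref{eq:wn}, we obtain two horizontal paths of length $O(e^{\lambda_n})$, starting at the bounded frame $\Phi_n(b_n)$, whose endpoints differ by $a_nh_na_n^{-1}$. The holonomy of a smooth connection along a loop of small length $\ell$ is $1+O(\ell^2)$. Hence $a_nh_na_n^{-1}=1+O(e^{2\lambda_n})$, and Lemma \ref{lem:group} concludes.
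\end{proof}

\begin{lemma}\label{lem:diameter}
Every $i$-leaf has finite diameter for $d_i$.
\end{lemma}
\begin{proof}
We fix $e_1\in\Hc$ and consider the leaves of $\pi(e_1)$, by induction on $i$. According to Lemma \ref{lem:closing}, it is enough to join any point $x$ of the $i$-leaf to a fixed set $\Omega_\varepsilon$ by an $i$-curve of bounded length.

Let $i=1$. Since $G=KQ$, there exists $b\in\Qc\cap\Kc$ over $x$, and $\delta(b)\in kUo$ for some $k\in K\cap L$. Let $r$ be given by (L1) for $\Kc$. Lemma \ref{lem:retraction}, applied to $\fu$ and $o$ and translated by the isometry $k$, gives a path of length at most $r$ in $U\delta(b)$, from $\delta(b)$ to a fixed compact subset of $\mathcal{O}$. Its lift from $b$ is a $1$-path of bounded length, which ends over a fixed $\Omega_\varepsilon$ by Fact \ref{fact:thick}.

Assume that the $i$-leaf has finite diameter, and let $x$ be in the $(i+1)$-leaf. There is an $(i+1)$-path from $e_1$ to a frame $b_0$ over $x$. There is also an $i$-path from $e_1$ to a frame $b$ over $x$, whose projection in $M$ has bounded length. In particular $b$ lies in a compact set independent of $x$. By Lemma \ref{lem:closing} we have $b\in b_0U_{i+1}$, so that $\delta(b)$ belongs to the \emph{fixed} orbit $U_{i+1}\delta(e_1)$. We conclude as before, applying Lemma \ref{lem:retraction} to $\fu_{i+1}$ and $\delta(e_1)$.
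\end{proof}

\subsection{Vanishing of the curvature}
\begin{lemma}\label{lem:flat}
The curvature vanishes on $\Hc$.
\end{lemma}
\begin{proof}
Let $e_1\in\Hc$, $z=\delta(e_1)$ and $b_n=e_1l_n$. We use the ideals $\z\subset\fb$ of \eqref{eq:zb}.

\emph{$\kappa(e_1)$ takes its values in $\fu$.} For $v,w\in\q$, the sequences $a_nv$ and $a_nw$ converge in $\fl$. By \eqref{eq:Phi}, \eqref{eq:limH} and the definition of a flat base,
\[
a_n\big(\kappa(b_n)(v,w)\big)=\kappa(\Phi_n(b_n))(a_nv,a_nw)\to0.
\]
Hence $\kappa(e_1)(v,w)\in\fu$, which is enough since $\g=\q+\p_z$.

\emph{$\kappa$ is polynomial in the directions of $\fb$.} The norm of $a_n^{-1}$ on $\Lambda^2\g^*\otimes\g$ is at most $e^{-3\theta_n}$. For $v\in\fb$, the seventh derivative of $\kappa$ along $\tilde v$ thus satisfies
\[
(\tilde v^{\,7}\kappa)(b_n)=a_n^{-1}\big((\widetilde{a_nv})^7\kappa\big)(\Phi_n(b_n))=O(e^{-3\theta_n}e^{7\theta_n/2})\to0.
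\]
So $\tilde v^{\,7}\kappa$ vanishes at every point of $\Hc$, and $t\in\R\mapsto\kappa(\varphi_v^t(e_1))$ is a polynomial.

\emph{$\kappa$ is constant in the directions of $\z$.} We have $\z=\fu_m$. By Lemmas \ref{lem:closing} and \ref{lem:diameter}, the $m$-leaves have trivial holonomy and finite diameter, so that the $m$-paths starting at $e_1$ stay in a compact set. For $\zeta\in\z$, the polynomial $\kappa(\varphi^t_\zeta(e_1))$ is thus bounded, hence constant.

\emph{$\kappa(e_1)$ is fixed by $\exp\z$.} By the previous step, $\ker\kappa(e_1)$ contains $\exp(t\zeta)\p_z$ for all $t$, hence contains $[\z,\p_z]$. Since $\p_z$ contains a $Q$-conjugate of $\fa$, we have $[\z,\p_z]\supset\z\supset[\z,\q]$, so that $[\z,\p_z]=[\z,\g]$. Moreover $\z$ commutes with the values of $\kappa(e_1)$, which lie in $\fu$. The tensor $\kappa(e_1)$ is therefore annihilated by $\z$.

\emph{$\kappa$ is constant in the directions of $\fb$.} Write $\fb=\fu_j$, so that $\g_{\leq2\lambda^j}\subset\z$. By Lemmas \ref{lem:closing} and \ref{lem:diameter}, the endpoint of a $j$-path starting at $e_1$ is of the form $bh$, where $b\in\Hc$ lies in a fixed compact subset of $\E$ and $h\in\exp\z$. The previous step applied to $b$ gives $\kappa(bh)=\kappa(b)$. For $v\in\fb$, the polynomial $\kappa(\varphi^t_v(e_1))$ is thus bounded, hence constant.

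It follows that $\ker\kappa(e_1)$ contains the span $S$ of the subspaces $\exp(v)\p_z$ for $v\in\fb$. The orthogonal $S^\perp$ for the Killing form is $\fb$-invariant. If it were non-zero, Engel's theorem would give a non-zero $w\in S^\perp$ commuting with $\fb$. Then $w$ would be orthogonal to $[\fb,\g]$, hence to $\q$ by Lemma \ref{lem:bracket}, and to $\p_z$. This contradicts $\g=\q+\p_z$. Thus $S=\g$ and $\kappa(e_1)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{ss:second}
1. By Lemma \ref{lem:flat} the connection is flat over $\Omega$, and $\Hc$ is a connected open subset of a horizontal leaf. The local diffeomorphism $\delta\colon\Hc\to\mathcal{O}$ lifts all paths, hence is a covering. The orbit $U\delta(e)$ is simply connected by Lemma \ref{lem:basin}. Let $\Cc$ be the sheet over this orbit which contains $e$. In view of \eqref{eq:limH}, it only remains to prove that $\Cc$ is relatively compact.

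Assume that $b$ and $bh$ are in $\Cc$. They are joined by a $1$-path. If they are joined by an $i$-path, then $h\in U_{i+1}$ by Lemma \ref{lem:closing}. In this case $\delta(bh)\in U_{i+1}\delta(b)$, and since $\delta$ is injective on $\Cc$ they are joined by an $(i+1)$-path. By induction $h=1$, so that $\pi$ is injective on $\Cc$. By Lemma \ref{lem:diameter}, any point of $\Cc$ is then the endpoint of the horizontal lift from $e$ of a curve of $M$ of bounded length, which proves the claim.

2. We no longer assume that $\delta(e)\in\mathcal{O}$. Let $e_n\to e$ with $\Phi_n(e_n)\to e'$. Since $a_n\delta(e_n)\to\delta(e')\in F$, we have $\delta(e_n)\in\mathcal{O}$ for large $n$, and we write
\[
\delta(e_n)=k_n\exp(v_n)o,\qquad k_n\in K\cap L,\quad v_n\in\fu\cap\n,\quad k_n\to k.
\]
The points $k_n\exp(a_nv_n)o$ and their images $k_no$ by $\rho$ have the same limit, so that $a_nv_n\to0$.

Let $r$ be given by (L1) for a compact neighbourhood of $e$. We apply Lemma \ref{lem:retraction} to $\fu\cap\n$ and $o$, with the coordinates of a basis of root vectors. It gives paths $c_n$ from $v_n$ to a fixed ball. Since $a_n$ multiplies each coordinate by a factor tending to zero and $a_nv_n\to0$, the second property of this lemma shows that the length of $a_nc_n$ tends to zero. The lift of $k_n\exp(c_n)o$ from $e_n$ therefore ends at a frame $b_n$ with $\Phi_n(b_n)\to e'$. Moreover $b_n$ converges to a frame $b$ with $\delta(b)\in kUo$. The first claim applies to the limit pair $(b,e')$, and gives a stable leaf $\Cc$ over $kUo$.

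Run backwards, the paths $k_n\exp(c_n)o$ converge to a path whose lift from $b$ ends at $e$. The paths $k\exp(c_n)o$ of $kUo$, run backwards, have the same limit, and their lifts in $\Cc$ start at frames converging to $b$. By (L3) their endpoints converge to $e$, so that $e\in\overline{\Cc}$. \qed

\section{Completeness and proof of Theorem \ref{thmA}}\label{sec:proof}

We now assume (a) or (b), and we take the sequence $(a_n)$ of Lemma \ref{lem:start}. We have $F=\{o\}$, hence $\fl\subset\p$, $\fu\neq0$, and $\mathcal{O}=Uo=N^-o$ is the open Bruhat cell.

Any limit pair $(e,e')$ with $\delta(e)\in\mathcal{O}$ satisfies $\delta(e')=o$, so that Proposition \ref{prop:main} applies with $\B=\{e'\}$. We call the stable leaves obtained in this way the \emph{cells} of $\E$. Lemma \ref{lem:start} and the second claim of Proposition \ref{prop:main} show that there exists at least one cell. The right action of $Q$ permutes the cells.

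A cell $\Cc$ is the image of a continuous section of $\delta$ over $\mathcal{O}$, and is $Q^0$-saturated. Its closure is thus compact and $Q^0$-saturated, $\kappa$ vanishes on it, and $\overline{\Cc}\cap\delta^{-1}(\mathcal{O})=\Cc$.

\subsection{Crossing a wall}
We call \emph{strata} the orbits of $N^-$ in $\X$, and \emph{walls} those of codimension one. We recall the following consequences of the Bruhat decomposition. There are finitely many strata, they are semi-algebraic, and $\X\setminus\mathcal{O}$ is an algebraic subset, which coincides with a wall near any point of this wall. Every wall is of the form $N^-s_\alpha o$, where $s_\alpha$ is the reflection in a simple root $\alpha$ such that $\dim\g_\alpha=1$ and $\g_{-\alpha}\not\subset\p$. For $E\in\g_\alpha\setminus\{0\}$, the curve
\[
z(t)=\exp(tE)s_\alpha o,\qquad z(\pm\infty)=o,
\]
is an embedded circle, which crosses the wall transversally at $t=0$ and is otherwise contained in $\mathcal{O}$. Since $\fl\subset\p$, we have $\alpha_n\to+\infty$ and $E\in\fu'$, and moreover $a_nz(t)=z(e^{\alpha_n}t)$.

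\begin{proposition}\label{prop:wall}
Let $c\colon[-1,1]\to\X$ be a smooth path which crosses a wall transversally at $t=0$ and is otherwise contained in $\mathcal{O}$. Then $c$ lifts from any frame over $c(-1)$ belonging to a cell, and its lift ends in a cell.
\end{proposition}
\begin{proof}
Let $\Cc$ be the cell and $e'$ be the frame with which its points form limit pairs. Translating by $N^-\subset Q$ and choosing the sign of $E$, we can assume that $c(0)=z(0)$ and that $c$ and $z$ cross the wall in the same direction. By (L2), $c$ lifts over $[-1,0]$, with endpoint $w\in\overline{\Cc}$.

We first reduce to the case of the path $z$. Assume that $w$ is a limit of points of some cell, whose images by $\delta$ lie on one given side of the wall. Then the lift from $w$ of any short path entering this side ends in the same cell. Indeed, such a path is a limit of paths of $\mathcal{O}$ starting at these images, and (L3) applies. For small $\varepsilon>0$, this shows on the one hand that $\varphi_E^{-\varepsilon}(w)\in\Cc$, and on the other hand that it is enough to prove that $\varphi_E^{\varepsilon}(w)$ belongs to a cell.

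Let $e_n\to\varphi_E^{-\varepsilon}(w)$ with $\Phi_n(e_n)\to e'$. By Remark \ref{rem:move} we can assume that $\delta(e_n)=z(-\varepsilon)$. The lift $\tilde z_n$ of $z|_{[-\varepsilon,\varepsilon]}$ from $e_n$ converges to $t\mapsto\varphi_E^t(w)$. Its image by $\Phi_n$ is the lift from $\Phi_n(e_n)$ of the arc $\{z(t)\mid\abs{t}\leq\varepsilon e^{\alpha_n}\}$, and these arcs converge to the whole circle $z$, run from $o$ to $o$.

\begin{fact}
The circle $z$ lifts from $e'$.
\end{fact}
\begin{proof}
For $T$ large enough the short arc $z|_{[-\infty,-T]}$ lifts from $e'$, with an endpoint denoted by $w'$. The frames $\tilde z_n(-Te^{-\alpha_n})$ converge to $w$ and their images by $\Phi_n$ converge to $w'$. The compact set
\[
S=\{b\in\overline{\Cc}\mid(b,w')\text{ is a limit pair}\}
\]
therefore contains $w$. It is invariant by $\varphi_v^t$ for $v\in\fu$, because $\overline{\Cc}$ is $U$-saturated and $a_nv\to0$. Hence $\delta(S)$ is a non-empty compact $U$-invariant subset of $\X$. Such a set contains a fixed point of $U$: every orbit of a unipotent one-parameter group in a projective space converges to a fixed point, and we apply this successively along a central series of $U$. There exists thus $b\in S$ with $\delta(b)\in F'$.

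Now $\B'=\overline{\Cc}\cap\delta^{-1}(F')$ is compact and $L$-saturated, and $\kappa$ vanishes on it. It is a flat base for $(\Phi_n^{-1})$, and $(w',b)$ is a limit pair of this sequence with $b\in\B'$. By Proposition \ref{prop:main}, $w'$ belongs to a compact $U'$-saturated set. Since $E\in\fu'$, the path $z|_{[-T,+\infty[}$ lifts from $w'$ inside this compact set. It has finite length, and (L2) concludes.
\end{proof}

By (L3), the sequence $\Phi_n(\tilde z_n(\varepsilon))$ now converges. Hence $\varphi_E^\varepsilon(w)$ is the first term of a limit pair. Its image by $\delta$ is $z(\varepsilon)\in\mathcal{O}$, so that it belongs to a cell.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
We fix a frame $e$ in a cell. Let us call \emph{generic} a smooth path of $\X$ which starts at $\delta(e)$, ends in $\mathcal{O}$, avoids the strata of codimension at least two, and is transverse to the walls. It meets the walls finitely many times. By Proposition \ref{prop:wall}, every generic path lifts from $e$ and its lift ends in a cell.

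Let $x\in M$. We join $\pi(e)$ to $x$ by a smooth curve, that we lift horizontally from $e$. The image of this lift by $\delta$ is a limit of generic paths. By (L3) its endpoint is a limit of points of cells, so that $\kappa$ vanishes over $x$. The geometry is thus flat.

Let $\Lambda$ be the horizontal leaf of $e$. Any point of $\Lambda\cap\delta^{-1}(\mathcal{O})$ belongs to a cell, since by transversality it is joined to $e$ by a path of $\Lambda$ whose image by the local diffeomorphism $\delta$ is generic. Let $w$ be any point of $\Lambda$. A geodesic from $\delta(w)$ to a point of $\mathcal{O}$ is analytic, hence lies in $\mathcal{O}$ for all small positive times. Lifting it, we see that $w$ belongs to the closure of a cell. This closure is compact and $N^-$-saturated. Therefore, all the paths starting at $\delta(w)$ and contained in its stratum lift from $w$ inside a single compact subset of $\E$.

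Let $c\colon[0,1]\to\X$ be a geodesic which lifts in $\Lambda$ over $[0,1[$. Since $c$ is analytic and the strata are semi-algebraic, $c(t)$ stays in one stratum for $t<1$ close to $1$. The lift thus stays in a compact set, and extends to $[0,1]$ by (L2). This shows that the pullback by $\delta$ of the metric of $\X$ is geodesically complete on $\Lambda$. The developing map $\delta\colon\Lambda\to\X$ is then a covering, and the universal cover of $M$ is isomorphic to $\tilde{\X}$.

Finally $\X=K/(K\cap P)$, and the center of the identity component of $K$ has dimension at most one since $\g$ is simple. Hence $\pi_1(\X)$ is finite or virtually cyclic, and $\tilde{\X}$ is compact or has two ends. The group $\pi_1(M)$ acts properly and cocompactly on $\tilde{\X}$, and is thus finite or virtually cyclic. \qed

\begin{remark}\label{rem:ab}
Let $(e,e')$ be a limit pair with $e$ in a cell. Near $\delta(e)$, the sequence $(a_n)$ converges to $o$ in the $\mathcal{C}^1$-topology. Lifting short curves, we see that a subsequence of $(f_n)$ converges uniformly to $\pi(e')$ on a neighbourhood of $\pi(e)$. Condition (a) therefore implies condition (b) for a subsequence.
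\end{remark}

\subsection{Proofs of the corollaries}
Corollary \ref{corB} is the contrapositive of case (a) of Theorem \ref{thmA}. Its last claim follows by applying the estimate to the iterates of an automorphism.

\begin{proof}[Proof of Corollary \ref{corC}]
Each of the three structures defines a canonical parabolic geometry preserved by its automorphisms, with $G$ respectively equal to $\mathrm{PO}(p+1,q+1)$, $\mathrm{PGL}_{d+1}(\R)$ and $\mathrm{PGL}_3(\R)$ (see \cite[Chapter 4]{CS}). Theorem \ref{thmA} gives $M=\Gamma\backslash\tilde{\X}$, which proves the claims on Lorentzian and path structures.

In the remaining cases, $\tilde{\X}$ is the set $\Sn{p}\times\Sn{q}$ of the isotropic half-lines of $\R^{p+1,q+1}$, or the set $\Sn{d}$ of the half-lines of $\R^{d+1}$. Its automorphisms are linear maps of determinant $\pm1$, and $\Gamma$ is finite. By Remark \ref{rem:ab}, a subsequence of $(f_n)$ has lifts $g_n$ which converge to a constant on an open subset of $\tilde{\X}$. They normalize $\Gamma$, and we can assume that they all induce the same automorphism of $\Gamma$. The limit of $g_n/\norme{g_n}$ has then rank one, and its image is a $\Gamma$-invariant line whose two halves are points of $\tilde{\X}$. Since $\Gamma$ acts freely, it has order at most two. The only linear involution acting freely on $\Sn{d}$ is the antipodal map, which concludes the proof.
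\end{proof}

\end{document}
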